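# The exact cost of hard capacity constraints in mean field control of jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare Séguret's mean field model of smart charging with the N-vehicle problem in which the capacity constraints must hold almost surely at all times. The values differ by O(N^{-2/3}), and this exponent is sharp. Under two nondegeneracy conditions we identify the limit of the rescaled gap, for any number of constraints. For one constraint the limit is explicit and involves the first zero of the Airy function. Every asymptotically optimal policy then leaves idle a capacity of order N^{1/3}, with an Airy-squared law.

## 1. Introduction

Séguret [1] studies a continuum of electric vehicles that switch between charging modes, with a cap on the fraction in each mode. The model stands in for a finite fleet, where the caps must hold on every sample path. We determine the error of this approximation.

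**Previous results.**

- The paper [1] proves existence and optimality conditions, with a measure as Lagrange multiplier. Its companion [2] proves convergence of the values and solutions of a sequence of finite-population problems.
- For diffusions with almost sure constraints on the empirical measure, Daudin [3] proves convergence of the values, without a rate. Regularity of the multiplier in that setting is proved in [4].
- Without state constraints, sharp rates are known. The rate is 1/N in the region of strong regularity [5]. For Wasserstein-Lipschitz costs the optimal exponents were found by Munoz [7], following [6].
- For a stationary queue, Kim and Randhawa [8] discovered that dynamic pricing lowers the loss from order n^{1/2} to n^{1/3}. Balseiro, Ma and Zhang [9] obtain this order, up to logarithms, for stock-dependent policies in stationary loss systems. The Airy-squared law comes from the work of Ferrari and Spohn [10] on Brownian motion above a barrier.

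**What is new.** To my knowledge, Theorem 1 gives the first sharp rate, and the first exact second-order term, in the convergence problem for mean field control with almost sure state constraints. Unlike [8, 9], the system is not stationary and its state is a measure. Several constraints may bind together, modes may be empty, and flows may vanish. Nothing is assumed about the regularity of the multiplier or of the set of saturation times. Controlled diffusions are not treated.

The exponent comes from the balance found in [8]. Leaving k slots idle costs about k/N per vehicle, while confining the occupancy to a window of width k costs about k^{-2}. The difficulty is that a budget of N^{-2/3} allows the whole empirical measure to move by N^{-1/3}, which affects the occupancy at leading order. We show that such a move never helps, and we construct policies that avoid it.

## 2. Setting and results

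### The mean field problem

Let $I$ be a finite set of modes and $\mathcal E=\{(i,j)\in I^2:i\ne j\}$. A vehicle in state $(s,i)\in[0,1]\times I$ moves by $\dot s=b_i(s)$. It switches to mode $j$ at a controlled rate $\alpha_e\ge0$, where $e=(i,j)$. Its cost is
$$\int_0^T\Big(c_{i_t}(t,s_t)+\sum_{j\ne i_t}L(\alpha_{(i_t,j)})\Big)dt+g_{i_T}(s_T).$$
Let $V$ be the minimal expected cost when the initial law is $m^0$ and the law $m_t=(m_i(t,\cdot))_i$ must satisfy $q_i(t):=m_i(t,[0,1])\le D_i(t)$ for all $i,t$.

We make the assumptions of [1], except that $L$ is $C^2$ instead of $C^1$:

- $b_i\in C^1(\mathbb R)$ vanishes outside $(0,1)$, and $c_i,g_i$ are $C^1$.
- $D_i$ is continuous and $D_i(t)\ge q_i(0)+\delta_*$ for some $\delta_*>0$.
- $L\in C^2([0,\infty))$ is increasing and strongly convex, with $L(0)=0$ and $L(a)\le C(1+a^2)$.

Set $H(p)=\sup_{a\ge0}(ap-L(a))$. We use the following result of [1] (Theorems 2.1, 4.1, 5.1, 6.1 and Propositions 5.1, A.1). There exist finite measures $\lambda_i\ge0$ on $[0,T]$, functions $\varphi_i(t,s)=\psi_i(t,s)+\lambda_i([t,T])$ with $\psi$ Lipschitz, and a curve $m$, with three properties.

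**(O1)** Along every solution of $\dot s=b_i(s)$,
$$\varphi_i(t,s_t)=g_i(s_T)+\lambda_i([t,T])+\int_t^T\Big[c_i-\sum_{j\neq i}H(\varphi_i-\varphi_j)\Big](\tau,s_\tau)\,d\tau .$$

**(O2)** $m_t$ is the law of a vehicle that starts from $m^0$ and uses the rates $\bar\alpha_e=H'(p_e)$, where $p_{(i,j)}=\varphi_i-\varphi_j$.

**(O3)** $q_i\le D_i$, with equality $\lambda_i$-almost everywhere.

For any such triple, $m$ is optimal and $V=\langle\varphi(0),m^0\rangle-\int q\cdot d\lambda$. We fix one. Let $\ell_i$ be the density of the absolutely continuous part of $\lambda_i$, and put $|\lambda|=\sum_i\lambda_i$. Define
$$A(t)=\{i:\ell_i(t)>0\},\qquad S(t)=\{i:q_i(t)=D_i(t)\}.$$
Then $A(t)\subset S(t)$ for almost every $t$.

### The N-vehicle problem

A *policy* is a filtered probability space carrying $N$ vehicles $X^k=(s^k,i^k)$ whose switches have predictable intensities $\alpha^k_e$ and are never simultaneous. Arbitrary coordination and randomization are allowed. Write $m^N_t=\frac1N\sum_k\delta_{X^k_t}$, and let $q^N_i(t)$ be the fraction of vehicles in mode $i$.

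A policy is *admissible* if, almost surely, $q_i^N(t)\le D_i(t)$ for all $i,t$. Let $\mathcal J_N$ be its expected cost per vehicle, and let $V_N$ be the infimum of $\mathcal J_N$ over admissible policies.

The initial states are independent, the initial modes are deterministic, and
$$\sup_{\|f\|_{\rm Lip}\le1}\big|\mathbb E\langle f,m^N_0\rangle-\langle f,m^0\rangle\big|=o(N^{-2/3}).\tag{2.1}$$
Here $\|f\|_{\rm Lip}$ is the sup norm plus the Lipschitz constant in $s$. The error is $O(1/N)$ if the mode counts are rounded and, within each mode, the charges are either sampled independently or placed at quantiles.

### The constant

The one-sided second derivatives $H''_-\le H''_+$ are bounded and differ only at $L'(0)$. They are lower and upper semicontinuous, respectively. For $e=(i,j)$ put
$$r_e(t)=\int H'(p_e)\,dm_i(t),\qquad \kappa_e^\pm(t)=\int H''_\pm(p_e)\,dm_i(t).$$
On bounded sets $H'\le CH''_-$, and both functions are positive exactly on $(L'(0),\infty)$. Hence $r_e\le C\kappa_e^-$, and $\kappa_e^->0$ if and only if $r_e>0$. Also $r_e\le Cq_i$. Throughout, $0/0=0$.

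Let $d_e=\mathbf 1_i-\mathbf 1_j\in\mathbb R^I$ and $By=\sum_ey_ed_e$, so that $q'=-Br$. Define
$$\Sigma_t=\sum_er_ed_ed_e^\top,\qquad K_t^\pm=\sum_e\kappa^\pm_ed_ed_e^\top .$$
The entry $\sigma_i(t)=(\Sigma_t)_{ii}$ is the *turnover* of mode $i$, its inflow plus its outflow. A subscript $A$ restricts a vector or matrix to the coordinates in $A$.

For positive semidefinite $K$, let $Q_K(w)=\sup_\xi(\xi\cdot w-\frac12\xi\cdot K\xi)$. A pair of random vectors $(Z,W)$ with $W\in L^2$ is *$\Sigma$-stationary* if
$$\mathbb E\big[W\cdot\nabla\phi(Z)+\tfrac12\Sigma:D^2\phi(Z)\big]=0\qquad\text{for all }\phi\in C_c^\infty .$$
By a cutoff, this extends to smooth $\phi$ with bounded first and second derivatives. With $A=A(t)$, define
$$\Lambda^\pm(t)=\inf\Big\{\mathbb E\big[Q_{(K^\pm_t)_A}(W)+\ell_A(t)\cdot Z\big]:\ (Z,W)\text{ is }(\Sigma_t)_A\text{-stationary},\ Z\in[0,\infty)^A\Big\},$$
and set $\Lambda^\pm(t)=0$ if $A$ is empty. This is the ergodic cost of keeping a Brownian motion in an orthant, in occupation-measure form [11].

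### Results

Both conditions below are required only for almost every $t$.

**(N)** In the undirected graph on $I$ with edges $\{e:r_e(t)>0\}$, every component with at least two vertices contains a mode outside $S(t)$.

**(T)** If $e=(i,j)$ has an endpoint in $A(t)$, then $m_i(t,\{s:p_e(t,s)=L'(0)\})=0$.

Condition (N) excludes a group of full modes that exchange vehicles only with each other. Condition (T) says that no mass sits exactly at the switching threshold. It implies $\Lambda^+=\Lambda^-$.

**Theorem 1.**

(a) Without (N) or (T),
$$\int_0^T\Lambda^+dt\le\liminf_{N\to\infty} N^{2/3}(V_N-V)\le\limsup_{N\to\infty} N^{2/3}(V_N-V)<\infty .$$
The left side is positive if and only if $\sum_i\int\sigma_i\ell_i\,dt>0$.

(b) Under (N), the upper limit is at most $\int_0^T\Lambda^-dt$. The gap has exact order $N^{-2/3}$ if $\sum_i\int\sigma_i\ell_i\,dt>0$, and is $o(N^{-2/3})$ otherwise.

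(c) Under (N) and (T),
$$V_N=V+N^{-2/3}\int_0^T\Lambda^+(t)\,dt+o(N^{-2/3}).$$

Let $-\mathfrak a=-2.3381\ldots$ be the largest zero of the Airy function Ai.

**Theorem 2.** Suppose only mode 1 is capped, that is, $D_i>1$ for $i\ne1$. Write $\sigma=\sigma_1$, $\ell=\ell_1$ and $\kappa=K^+_{11}$.

(a) Under (T),
$$\lim_{N\to\infty}N^{2/3}(V_N-V)=\mathfrak a\int_0^T\Big(\frac{\sigma(t)^2\ell(t)^2}{2\kappa(t)}\Big)^{1/3}dt .$$

(b) Assume (T) and that this limit is positive. Take any admissible policies with $\mathcal J_N=V_N+o(N^{-2/3})$. For $t$ drawn independently and uniformly from $\{\sigma\ell>0\}$, the rescaled idle capacity
$$(2\kappa\ell/\sigma^2)^{1/3}(t)\;N^{-1/3}\big(ND_1(t)-Nq_1^N(t)\big)$$
converges in law to the density $\mathrm{Ai}(x-\mathfrak a)^2/\mathrm{Ai}'(-\mathfrak a)^2$ on $(0,\infty)$.

(c) If $D_1\in C^{1,1}$, then $\lambda_1$ has a bounded density near every $t\in(0,T)$ with $\sigma(t)>0$. Hence the gap has exact order $N^{-2/3}$ if and only if $\int_{(0,T)}\sigma\,d\lambda_1>0$.

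Section 8 gives an example with a constant cap and a positive limit.

## 3. Basic estimates

Put $\varepsilon=N^{-1/3}$. For $e=(i,j)$, let $\langle F\rangle_e$ be $1/N$ times the sum of $F$ over the vehicles in mode $i$. Let $\nabla_ef(s)=f(s,j)-f(s,i)$, and extend $\bar\alpha_e$ by zero outside mode $i$. Define
$$a_e=\langle\alpha_e\rangle_e,\quad \hat r_e=\langle\bar\alpha_e\rangle_e,\quad v_e=\frac{a_e-r_e}\varepsilon,\quad\theta_e=\frac{\hat r_e-r_e}\varepsilon,\quad z=\frac{q-q^N}{\varepsilon^2}.$$
The Fenchel gap $G(a,p)=L(a)+H(p)-ap$ satisfies, for bounded $p$,
$$(a-H'(p))^2/C\le G(a,p)\le C(H'(p)+a+a^2).\tag{3.1}$$
Set $\mathcal K_N=\varepsilon^{-2}\,\mathbb E\int_0^T\sum_e\langle G(\alpha_e,p_e)\rangle_e\,dt$.

**Lemma 3.1.** For policies of finite cost,
$$\varepsilon^{-2}(\mathcal J_N-V)=\mathcal K_N+\mathbb E\int z\cdot d\lambda+o(1).$$
For admissible policies, $z_i\ge0$ holds $\lambda_i$-almost everywhere.

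*Proof.* Finite cost implies a finite expected number of switches. Almost surely, none occurs at an atom of $\lambda$. Apply (O1) between switches, and note that a switch along $e$ changes $\varphi$ by $-p_e$. Taking expectations gives
$$\mathcal J_N=\mathbb E\langle\varphi(0),m^N_0\rangle+\varepsilon^2\mathcal K_N-\mathbb E\int q^N\cdot d\lambda .$$
Subtract the formula for $V$, and use (2.1) and (O3). ∎

The next two lemmas remain valid, with the same proofs, if we add $O(N^{1/3})$ vehicles of weight $1/N$ with deterministic initial states. They use only that the error in (2.1) is $O(\varepsilon^2)$.

Let $P_{\tau,t}$ be the transition operators of the vehicle in (O2). Along characteristics, $f_\tau=P_{\tau,t}f$ has derivative $-\sum_e\bar\alpha_e\nabla_ef_\tau$. Since $\bar\alpha$ is bounded and Lipschitz in $s$, Gronwall's lemma gives $\|f_\tau\|_{\rm Lip}\le C\|f\|_{\rm Lip}$.

Put $\Delta_t(f)=\varepsilon^{-1}\langle f,m^N_t-m_t\rangle$. For $t'\le t$, Dynkin's formula reads
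$$\Delta_t(f)=\Delta_{t'}(f_{t'})+\varepsilon^{-1}\int_{t'}^t\sum_e\langle(\alpha_e-\bar\alpha_e)\nabla_ef_\tau\rangle_e\,d\tau+\mathcal M,\tag{3.2}$$
where $\mathcal M$ is a martingale increment. We write $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$.

**Lemma 3.2.** Suppose $\mathcal K_N\le C$. Then $\|\mathcal M\|_2+\|\Delta_0(f)\|_2\le C\sqrt\varepsilon\|f\|_{\rm Lip}$, and $m^N_t\to m_t$ weakly in probability for each $t$. Moreover $\mathbb E\int v_e^2dt\le C$, $\sup_t\|\theta_e(t)\|_2\le C$, and
$$\|\theta_e(t)-\theta_e(t')\|_2\le C\big(\sqrt{t-t'}+|\lambda|([t',t))+\sqrt\varepsilon\big).\tag{3.3}$$

*Proof.* By (3.1), $\mathbb E\int\sum_e\langle(\alpha_e-\bar\alpha_e)^2\rangle_e\le C\varepsilon^2$. So the expected number of switches is $O(N)$, and $\mathbb E\mathcal M^2\le C\|f\|_\infty^2/(N\varepsilon^2)$. Independence and (2.1) bound $\Delta_0$.

By Cauchy–Schwarz, the integral term in (3.2) has norm at most $C\|f\|_\infty\sqrt{t-t'}$. Hence
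$$\|\Delta_t(f)\|_2\le C\|f\|_\infty+C\sqrt\varepsilon\|f\|_{\rm Lip}.$$
Since $\theta_e(t)=\Delta_t(\bar\alpha_e(t))$ and $v_e-\theta_e=\varepsilon^{-1}\langle\alpha_e-\bar\alpha_e\rangle_e$, all claims except (3.3) follow.

For (3.3), use (3.2) and apply the last display at time $t'$ to $P_{t',t}\bar\alpha_e(t)-\bar\alpha_e(t')$. This function has bounded Lipschitz norm, and its sup norm is at most $C(t-t'+|\lambda|([t',t)))$. ∎

Small flows require a weighted estimate. Let $\mathfrak d(a,b)=(\sqrt a-\sqrt b)^2$, so that
$$\frac{(a-b)^2}{2(a+b)}\le\mathfrak d(a,b)\le\frac{(a-b)^2}{a+b}.$$

**Lemma 3.3.** For a policy of finite cost, let $\mathcal D_t=\int_0^t\sum_e\langle\mathfrak d(\alpha_e,\bar\alpha_e)\rangle_e\,d\tau$. Then
$$\mathbb E\,\mathfrak d(\hat r_e(t),r_e(t))\le C\,\mathbb E\mathcal D_t+C\varepsilon^2 .$$

*Proof.* Normalize $f=\bar\alpha_e(t)/C$ so that $0\le f\le1$. Put $\Phi=\langle f,m^N_t\rangle$ and $\bar\Phi=\mathbb E\langle P_{0,t}f,m_0^N\rangle$. For real $u$, define
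$$F_\tau=\log P_{\tau,t}\exp(uf).\tag{3.4}$$
Along characteristics, $F$ has derivative $-\sum_{e'}\bar\alpha_{e'}(\exp(\nabla_{e'}F)-1)$.

Take $|u|\le1$. Then $x_{e'}=\exp(\nabla_{e'}F/2)-1$ lies in $[-1,1]$. The process
$$\exp\Big(\frac N2\big[\langle F_\tau,m^N_\tau\rangle-\langle F_0,m^N_0\rangle\big]-N\int_0^\tau\sum_{e'}\big\langle(\alpha_{e'}-\bar\alpha_{e'})x_{e'}-\tfrac12\bar\alpha_{e'}x_{e'}^2\big\rangle_{e'}\Big)$$
is a positive Doléans exponential, so its mean is at most 1. Writing $\alpha-\bar\alpha=\mathfrak d(\alpha,\bar\alpha)+2\sqrt{\bar\alpha}(\sqrt\alpha-\sqrt{\bar\alpha})$ shows that
$$(\alpha-\bar\alpha)x-\tfrac12\bar\alpha x^2\le3\mathfrak d(\alpha,\bar\alpha)\qquad(|x|\le1).$$

Independence and $\exp(uf)\le1+(u+u^2)f$ give $\mathbb E\exp(N\langle F_0,m^N_0\rangle)\le\exp(N(u+u^2)\bar\Phi)$. By Cauchy–Schwarz,
$$\mathbb E\exp\Big(\frac N4\big[u(\Phi-\bar\Phi)-u^2\bar\Phi-6\mathcal D_t\big]\Big)\le1 .$$
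Sum over $u\in N^{-1}\mathbb Z\cap[-1,1]$ and apply Jensen's inequality. The bracket is $C$-Lipschitz in $u$, so
$$\mathbb E\sup_{|u|\le1}\big[u(\Phi-\bar\Phi)-u^2\bar\Phi\big]\le6\,\mathbb E\mathcal D_t+C\frac{\log (2N)}N .$$
The choice $u=(\Phi-\bar\Phi)/(2(\Phi+\bar\Phi))$ shows that the supremum is at least $\mathfrak d(\Phi,\bar\Phi)/4$. Finally, $\mathfrak d(\bar\Phi,\langle f,m_t\rangle)\le|\bar\Phi-\langle f,m_t\rangle|\le C\varepsilon^2$. ∎

## 4. The ergodic problem

A *bump* is a probability density $\beta$ that is the square of a $C_c^\infty$ function. If $U$ has density $\beta$ and $\mathsf s=\nabla\beta/\beta$, then $\mathsf s(U)\in L^2$ and $\mathbb E[\mathsf s(U)f(U)]=-\mathbb E\nabla f(U)$.

**Lemma 4.1.**

(a) In dimension one, with positive parameters $\sigma,\kappa,\ell$, the ergodic cost is $\mathfrak a(\sigma^2\ell^2/2\kappa)^{1/3}$. For every minimizer, $(2\kappa\ell/\sigma^2)^{1/3}Z$ has the density in Theorem 2(b).

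(b) The functions $\Lambda^\pm$ are measurable. They vanish when $\sigma_i\ell_i=0$ for all $i$, and
$$\mathfrak a\sum_i\Big(\frac{\sigma_i^2\ell_i^2}{4K^+_{ii}}\Big)^{1/3}\le\Lambda^+\le\Lambda^-\le C(1+|\ell|).$$

*Proof.* (a) Let $\rho$ be the law of $Z$ and $\bar W(z)=\mathbb E[W\mid Z=z]$. Stationarity says that the distribution $\frac\sigma2\rho'-\bar W\rho$ is constant. It vanishes on the negative half-line, so it is zero. Thus $\rho=\phi^2$ with $\phi\in H^1_0(0,\infty)$, and $\bar W=\sigma\phi'/\phi$. Conversely, each such $\phi$ defines a stationary pair.

By Jensen's inequality, the infimum is that of $\int(\frac{\sigma^2}{2\kappa}\phi'^2+\ell z\phi^2)$ under $\int\phi^2=1$. This is the Dirichlet ground state problem for the Airy operator, and scaling gives both claims.

(b) Fix $A$. Along a convergent sequence of parameters with limit $\ell_A>0$, pairs of bounded cost have $Z$ bounded in $L^1$ and $W$ bounded in $L^2$. Their weak limits are stationary. So the infimum is lower semicontinuous in the parameters, which gives measurability.

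If all $\sigma_i\ell_i$ vanish, then $\Sigma_A=0$ and we take $Z=W=0$.

Each marginal $(Z_i,W_i)$ is $\sigma_i$-stationary, and $K^+\le2\operatorname{diag}(K^+_{ii})$. So (a) gives the first inequality. The second follows from $K^-\le K^+$. For the third, let $Z$ have a fixed bump density in the orthant, put $W=\frac12\Sigma_A\mathsf s(Z)$, and use $\Sigma\le CK^-$. ∎

We next lift near-minimizers to compactly supported densities on the space of edges.

**Lemma 4.2.** Fix a time at which (N) holds and $A\subset S$. Let $\mathcal E_0=\{e:r_e>0\}$ and $\eta>0$. There exist a probability density $\rho^0\in C_c^\infty(\mathbb R^{\mathcal E_0})$ and a smooth divergence-free field $J^0$ with $|J^0|\le C\rho^0$, such that $(By)_i\ge0$ on $\operatorname{supp}\rho^0$ for $i\in S$, and
$$\int\Big[\sum_{e\in\mathcal E_0}\frac{(J^0_e+\frac12r_e\partial_e\rho^0)^2}{2\kappa^-_e\rho^0}+(\ell\cdot By)\rho^0\Big]dy\le\Lambda^-+\eta.\tag{4.1}$$

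*Proof.* If $\mathcal E_0$ is empty, take the point mass. Otherwise delete the isolated vertices from $A$ and $S$. For these $(By)_i=0$, and passing to marginals can only lower the ergodic cost.

By (N), for each remaining $i\in S$ some $y\in\mathbb R^{\mathcal E_0}$ satisfies $By=\mathbf 1_i-\mathbf 1_{i'}$ with $i'\notin S$. So $B_S:y\mapsto(By)_S$ is onto, and $K^-_A$ is invertible. Start from a nearly optimal pair $(Z,W)$.

*Step 1: making $Z$ bounded.* Let $U,U'$ be independent of each other and of $(Z,W)$, with the same bump density supported in $[0,\delta]^A$. Integration by parts gives
$$\mathbb E\big[(W-\tfrac12\Sigma_A\mathsf s(U))\cdot\nabla\phi(Z+U)\big]=0 .$$
Let $\Pi_R$ be a smooth bounded coordinatewise truncation. Choose it equal to the identity on $[0,R]^A$, with $|D\Pi_R|\le1$ and $0\le\Pi_R(z)\le z$ on the orthant. By the last identity, the pair
$$Z_R=\Pi_R(Z+U)+U',\qquad W_R=D\Pi_R(Z+U)\big(W-\tfrac12\Sigma_A\mathsf s(U)\big)+\tfrac12\Sigma_A\mathsf s(U')$$
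is stationary.

On the event $\{Z\in[0,R-\delta]^A\}$, the variable $Z_R$ is symmetric in $(U,U')$ and $W_R-W$ is antisymmetric. We may therefore replace $W_R$ by $W$ on this event and keep stationarity. Then $W_R\to W$ in $L^2$ as $R\to\infty$, and $Z_R\le Z+2\delta$ coordinatewise. So we may assume that $Z$ is bounded.

*Step 2: lifting.* Let $\Xi=\operatorname{diag}(\kappa^-)B_A^\top(K_A^-)^{-1}$ and $\Pi=\Xi B_A$. Then $B_A\Xi=\mathrm{Id}$ and $\sum_e(\Xi w)_e^2/(2\kappa_e^-)=Q_{K^-_A}(w)$. Let $U''$ be independent of $(Z,W)$, with a bump density on $\ker B_A$ and score $\mathsf s''$. Put
$$Y=\Xi Z+RU''+y_*,\qquad \widetilde W=\Xi W+\frac1{2R}\sum_er_e\big(\mathsf s''(U'')\cdot(1-\Pi)\mathbf 1_e\big)(1+\Pi)\mathbf 1_e .$$
Since $B_S$ is onto, we can choose $y_*\in\ker B_A$ so that $B_SY\ge0$. Also $B_AY=Z$.

The pair $(\Xi Z,\Xi W)$ is stationary for $\Pi\operatorname{diag}(r)\Pi^\top$, and
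$$D^2\phi(\mathbf 1_e,\mathbf 1_e)-D^2\phi(\Pi\mathbf 1_e,\Pi\mathbf 1_e)=D^2\phi\big((1+\Pi)\mathbf 1_e,(1-\Pi)\mathbf 1_e\big).$$
As $(1-\Pi)\mathbf 1_e\in\ker B_A$, integration by parts in $U''$ shows that $(Y,\widetilde W)$ is $\operatorname{diag}(r)$-stationary. Its cost $\mathbb E[\sum_e\widetilde W_e^2/(2\kappa_e^-)+\ell\cdot BY]$ tends to that of $(Z,W)$ as $R\to\infty$.

*Step 3: smoothing.* Take a bump $\beta$ supported near $0$ inside the open cone $\{B_Sy>0\}$. Set
$$\rho=\mathbb E\beta(\cdot-Y),\qquad J=\mathbb E[\widetilde W\beta(\cdot-Y)]-\tfrac12\operatorname{diag}(r)\nabla\rho .$$
Stationarity gives $\operatorname{div}J=0$. By Cauchy–Schwarz, the left side of (4.1) for $(\rho,J)$ is at most the cost of $(Y,\widetilde W)$ plus an arbitrarily small error.

Finally, mix $(\rho,J)$ with a small multiple of $(\rho^1,0)$, where $\rho^1$ is a bump in the same cone that is positive on $\operatorname{supp}\rho$. This ensures $|J^0|\le C\rho^0$. By convexity, the cost increases arbitrarily little. ∎

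## 5. The lower bound

Take admissible policies along a subsequence on which $\varepsilon^{-2}(\mathcal J_N-V)$ has a finite limit. By Lemma 3.1, $\mathcal K_N$ and $\mathbb E\int\ell_i|z_i|\,dt$ are bounded. So Lemma 3.2 applies.

Put $W_t=Bv(t)$ and $\Theta_t=B\theta(t)$. Along a further subsequence, $dt\otimes\mathrm{Law}(z_t,W_t,\Theta_t)$ converges weakly on $[0,T]\times[-\infty,\infty]^I\times\mathbb R^{I}\times\mathbb R^I$ to some $dt\otimes\pi_t$. Write $\mathbb E_t$ for expectation under $\pi_t$.

The time marginal is fixed, and $(W,\Theta)$ is bounded in $L^2$. Hence integrals converge for integrands that are measurable in $t$, continuous in the other variables, and bounded by $C(1+|W|+|\Theta|)$. This is the standard convergence theorem for Young measures [12].

**Step 1: idle capacity.** By truncation, $z_i\in[0,\infty)$ holds $\pi_t$-almost surely for almost every $t$ and all $i\in A(t)$. Moreover,
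$$\liminf\mathbb E\int z\cdot d\lambda\ge\int\mathbb E_t[\ell_A\cdot z_A]\,dt.\tag{5.1}$$

**Step 2: stationarity.** Fix $A\subset I$, $\phi\in C_c^\infty(\mathbb R^A)$ and $\chi\in C^1_c(0,T)$. The process $z$ has drift $-\varepsilon^{-2}Br$ and jumps $\varepsilon d_e$ at rates $\varepsilon^{-3}a_e$. Dynkin's and Taylor's formulas for $\varepsilon\chi(t)\phi(z_A)$ give
$$\mathbb E\int\chi\Big[W_A\cdot\nabla\phi+\frac12\sum_ea_e\,(d_ed_e^\top)_A:D^2\phi\Big]dt=O(\varepsilon).$$
Since $a_e=r_e+\varepsilon v_e$, we can pass to the limit for a countable dense family of test functions. Thus $(z_A,W_A)$, with $A=A(t)$, is $(\Sigma_t)_A$-stationary under $\pi_t$ for almost every $t$.

**Step 3: control cost.** For $|\xi|\le R$, use $L(a)\ge ap'-H(p')$ with $p'=p_e+\varepsilon\xi\cdot d_e$. This gives
$$\varepsilon^{-2}\sum_e\langle G\rangle_e\ge\xi\cdot(W-\Theta)-\frac12\sum_e\tilde\kappa_e(\xi\cdot d_e)^2,\qquad\tilde\kappa_e=\Big\langle\sup_{|p-p_e|\le2R\varepsilon}H''_+(p)\Big\rangle_e .$$
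The function $H''_+$ is bounded and upper semicontinuous, and $m^N_t\to m_t$ in probability. Hence $\mathbb E\int(\tilde\kappa_e-\kappa_e^+)_+dt\to0$. Maximize over $|\xi|\le R$, let $N\to\infty$, and then let $R\to\infty$. We obtain
$$\liminf\mathcal K_N\ge\int\mathbb E_tQ_{K^+_t}(W-\Theta)\,dt\ge\int\mathbb E_tQ_{(K^+_t)_A}(W_A-\Theta_A)\,dt.\tag{5.2}$$

**Step 4: moving the empirical measure does not help.** We claim that
$$\mathbb E_t[W_i\mid\Theta]=0\quad\text{for almost every }t\text{ and all }i\in A(t).\tag{5.3}$$
Let $\chi$ be bounded, measurable and zero outside $\{\ell_i>0\}$. For each $\delta>0$ there is $C_\delta$ such that all $f\in L^2(0,T)$ satisfy
$$\Big|\int\chi f\Big|\le\delta\|f\|_{L^2}+C_\delta\int\ell_i(t)\Big|\int_0^tf\Big|\,dt.\tag{5.4}$$
Otherwise, normalized counterexamples would have a weak limit $f$ with $|\int\chi f|\ge\delta$ whose primitive vanishes almost everywhere on $\{\ell_i>0\}$. But then $f$ also vanishes almost everywhere on that set, a contradiction.

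The difference $\varepsilon(z_t-z_0)-\int_0^tW$ is a martingale of variance $O(\varepsilon)$. Therefore $\mathbb E\int\ell_i|\int_0^tW_i|\,dt\to0$, and (5.4) gives $\mathbb E|\int\chi W_i\,dt|\to0$.

Let $\phi$ be bounded and Lipschitz, and put $t_h=h\lfloor t/h\rfloor$. Applying the last limit on each grid interval gives $\mathbb E\int\chi W_i\,\phi(\Theta_{t_h})\,dt\to0$. By (3.3),
$$\lim_{h\to0}\limsup_N\,\mathbb E\int|\Theta_t-\Theta_{t_h}|^2dt=0 .$$
Hence $\int\chi\,\mathbb E_t[W_i\phi(\Theta)]\,dt=0$, which proves (5.3).

The function $Q_K$ is a quadratic form on the range of $K$ and is infinite elsewhere. By (5.2), $W_A-\Theta_A$ lies in the range of $(K_t^+)_A$. By (5.3), so does $\Theta_A$, and the cross term vanishes. Writing $Q=Q_{(K^+_t)_A}$, we get
$$\mathbb E_tQ(W_A-\Theta_A)=\mathbb E_tQ(W_A)+\mathbb E_tQ(\Theta_A).$$
Together with (5.1) and Step 2, this proves
$$\lim\varepsilon^{-2}(\mathcal J_N-V)\ge\int\mathbb E_t\big[Q(W_A)+\ell_A\cdot z_A\big]dt\ge\int_0^T\Lambda^+dt.\tag{5.5}$$

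## 6. Construction of policies

We first prescribe the exact law of the centered numbers of switches along the edges. Giving this law a suitable compact support enforces the caps on every path. We then decide which vehicles make the switches.

An *$\eta$-profile* consists of probability densities $\rho_t$ and vector fields $J_t,\tilde J_t$ on $\mathbb R^{\mathcal E}$. They are Borel in $t$, smooth in $y$ with each derivative bounded uniformly in $t$, and supported in a fixed ball. They satisfy two conditions.

**(P1)** $\rho_t=\rho_0-\int_0^t\operatorname{div}\tilde J\,d\tau$, $\operatorname{div}J=0$, and $|J_e|+|\tilde J_e|\le Cr_e(t)\rho$.

**(P2)** $|By|_\infty\le\eta$ on $\operatorname{supp}\rho_0$. For some $\delta_0>0$, every $y\in\operatorname{supp}\rho_t$ satisfies $(By)_i\ge-\eta$ if $D_i(t)-q_i(t)\le\delta_0$, and $(By)_i\le\eta$ if $q_i(t)\le\delta_0$.

The cost of the profile is
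$$\mathcal C=\int_0^T\sum_e\frac{\mathcal I_e(t)}{2\kappa_e^-(t)}\,dt+\int\Big(\int By\,\rho_t\,dy\Big)\cdot\lambda(dt),\qquad\mathcal I_e=\int\frac{(J_e+\frac12r_e\partial_e\rho)^2}\rho\,dy .$$
Nonnegativity gives $(\partial_e\rho)^2\le2\|\partial_e^2\rho\|_\infty\rho$, so $\mathcal I_e\le Cr_e^2$.

**Proposition 6.1.** For every $\eta$-profile,
$$\limsup_N\varepsilon^{-2}(V_N-V)\le\mathcal C+C_0\eta,$$
where $C_0$ is independent of $\eta$ and of the profile.

*Proof.* Fix $M\ge1$ and take $N$ large. Constants written $C$ may depend on $M$, $\eta$ and the profile. Those written $C_0$ may not.

**Step 1: the counters.** Let $\mathcal A_ef(y)=\int_0^1f(y-\varepsilon u\mathbf 1_e)\,du$. Write $\mathcal A$ for the product of all these operators, and $\mathcal A^e$ for the product omitting $\mathcal A_e$. With $\gamma=1-6\eta\varepsilon^2/\delta_*$, define
$$\rho^N=\mathcal A\rho,\qquad \Phi_e=\mathcal A^e(\gamma r_e\rho+\varepsilon J_e+\varepsilon^2\tilde J_e)\ge0 .$$
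Since $\varepsilon\partial_e\mathcal A_ef=f-f(\cdot-\varepsilon\mathbf 1_e)$, condition (P1) gives the exact identity
$$\partial_t\rho^N-\varepsilon^{-2}\gamma r\cdot\nabla\rho^N=N\sum_e\big[\Phi_e(\cdot-\varepsilon\mathbf 1_e)-\Phi_e\big].\tag{6.1}$$

Put $\Upsilon_e=(\Phi_e-r_e\rho^N)/\varepsilon$. We have
$$\varepsilon^{-1}(f-\mathcal A_ef)=\int_0^1(1-u)\,\partial_ef(\cdot-\varepsilon u\mathbf 1_e)\,du .$$
Therefore $\Upsilon_e\to J_e+\frac12r_e\partial_e\rho$ pointwise, and $|\Upsilon_e|\le Cr_e\mathcal A(\rho+|\partial_e\rho|)$. By Cauchy–Schwarz,
$$\Upsilon_e^2\le Cr_e^2\,\rho^N\mathcal A\iota_e,\qquad\iota_e=\rho+(\partial_e\rho)^2/\rho.\tag{6.2}$$
In particular, $\Phi_e=0$ wherever $\rho^N=0$.

Let $y_t$ start with density $\rho_0^N$, independently of the vehicles. It moves with velocity $-\varepsilon^{-2}\gamma r(t)$ and jumps by $\varepsilon\mathbf 1_e$ at rate $Na_e$, where $a_e=\Phi_e/\rho^N$. We claim that it does not explode, has density $\rho_t^N$, and stays in $\{\rho^N>0\}$.

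In the moving frame, (6.1) reads $\partial_t\varrho=\mathrm{In}-\omega\varrho$ at each point. Here $\omega=N\sum_ea_e$, and $\mathrm{In}\ge0$ is the incoming flux. Since $\omega\ge-\partial_t\log\varrho$, the integral of $\omega$ diverges before $\varrho$ reaches zero. Also, $\mathrm{In}=0$ at almost every time at which $\varrho=0$. Integrating from the last zero of $\varrho$, if there is one, now shows that
$$\varrho(t)=\varrho(0)\exp\Big(-\int_0^t\omega\Big)+\int_0^t\mathrm{In}(\tau)\exp\Big(-\int_\tau^t\omega\Big)d\tau .$$
By induction on the number of jumps, the process killed at explosion has density at most $\varrho$. Its expected number of jumps is thus at most $N\iint\sum_e\Phi_e<\infty$. So there is no explosion, and the two probability densities agree. The two properties of $\omega$ and $\mathrm{In}$ above show that the process never enters $\{\varrho=0\}$. This proves the claim.

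Now $v_e=(\Upsilon_e/\rho^N)(y_t)$. The function $\iota_e$ is bounded and vanishes on $\{\rho=0\}$, and $\mathcal A\iota_e\to\iota_e$ in $L^1$. By (6.2), $\Upsilon_e^2/\rho^N$ converges in $L^1(dy)$ to the integrand of $\mathcal I_e$. Hence, for every $t$,
$$\mathbb Ev_e^2\le Cr_e^2,\qquad\mathbb Ev_e^2\to\mathcal I_e,\qquad (v_e^2)_N\text{ is uniformly integrable}.\tag{6.3}$$

**Step 2: feasibility.** Add $\lceil3\eta/\varepsilon\rceil$ fictitious vehicles, simulated by the planner, to each mode. Until Step 7, $m^N$ and $\langle\cdot\rangle_e$ include them, with weight $1/N$. Whenever $y_e$ jumps, one vehicle will switch along $e$. The normalized mode counts are then
$$\hat q_i(t)=\gamma q_i(t)+(1-\gamma)q_i(0)+\varepsilon^2\big[3\eta+(By_0)_i-(By_t)_i+o(1)\big].\tag{6.4}$$
The first two terms sum to at most $D_i-\gamma(D_i-q_i)-6\eta\varepsilon^2$.

The bracket is bounded, and $y_t$ lies within $O(\varepsilon)$ of $\operatorname{supp}\rho_t$. By (P2), the bracket is at most $5\eta+o(1)$ if $D_i-q_i\le\delta_0$. It is at least $\eta-o(1)$ if $q_i\le\delta_0$. Hence, almost surely,
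$$q_i(t)/2\le\hat q_i(t)\le D_i(t)\quad\text{for all }i,t .$$
So the real vehicles respect the caps. A vehicle is available whenever one is needed, because $a_e=0$ if $r_e=0$, and $r_e\le Cq_i$.

**Step 3: choosing the vehicle.** Let $h=\min(H''_-,MH')$. This function is continuous, and $H'/C\le h\le MH'$ on the range of the $p_e$. Put $\hat\kappa_e=\langle h(p_e)\rangle_e$ and $\kappa_e^M=\int h(p_e)\,dm_i$.

Call $e=(i,j)$ *good* at a given time if $|a_e-\hat r_e|<\hat\kappa_e/M$, and *bad* otherwise. For vehicles in mode $i$, set
$$\alpha_e=\begin{cases}\bar\alpha_e+(a_e-\hat r_e)\,h(p_e)/\hat\kappa_e&\text{if $e$ is good},\\ a_e/\hat q_i&\text{if $e$ is bad}.\end{cases}$$
Then $\alpha_e\ge0$ and $\langle\alpha_e\rangle_e=a_e$. At a jump of $y_e$, choose vehicle $k$ with probability $\alpha_e^k/(Na_e)$. This realizes the intensities $\alpha_e^k$.

Let $\Gamma_e=\mathfrak d(\hat r_e,r_e)+(a_e-r_e)^2/r_e$, so that $\mathfrak d(a_e,\hat r_e)\le2\Gamma_e$.

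In the good case, $0\le\alpha_e\le2\bar\alpha_e$, and $G=\frac12L''(\tilde a)(\alpha_e-\bar\alpha_e)^2$ for some $\tilde a$ between $\alpha_e$ and $\bar\alpha_e$. Moreover,
$$\langle(\alpha_e-\bar\alpha_e)^2/\bar\alpha_e\rangle_e\le M(a_e-\hat r_e)^2/\hat\kappa_e\le C\Gamma_e.\tag{6.5}$$

In the bad case,
$$a_e+\hat r_e\le C|a_e-\hat r_e|,\qquad\text{and hence}\qquad a_e+\hat r_e\le C\Gamma_e.\tag{6.6}$$
Also $a_e^2/\hat q_i\le Ca_e^2/r_e\le C(2a_e+\Gamma_e)$.

With (3.1), both cases give
$$\langle G\rangle_e+\langle\mathfrak d(\alpha_e,\bar\alpha_e)\rangle_e\le C\Gamma_e.\tag{6.7}$$
By (6.3), the cost is finite. Lemma 3.3, (6.3), (6.7) and Gronwall's lemma yield
$$\sup_t\mathbb E\Gamma_e(t)\le C\varepsilon^2.\tag{6.8}$$
In particular, Lemma 3.2 applies. If $r_e(t)>0$, then $a_e-\hat r_e\to0$ and $\hat\kappa_e\to\kappa^M_e>0$ in probability. So $e$ is good at time $t$ with probability tending to 1.

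**Step 4: $\|\theta_e(t)\|_2\to0$ for every $t$.** The integral $\int_0^tv_e$ equals $\varepsilon(y_e(t)-y_e(0))+O(\varepsilon)$ plus a martingale of variance $O(\varepsilon)$. Since $y$ is bounded, it tends to zero in $L^2$. By (6.3) and approximation by step functions,
$$\Big\|\int_0^T\chi v_e\,d\tau\Big\|_2\to0\quad\text{for every bounded measurable deterministic }\chi.\tag{6.9}$$

Fix $t$ and a Lipschitz $f$, and use (3.2) with $t'=0$. The contribution of edge $e$ is $\int_0^t(v_e-\theta_e)\hat\chi_e\,d\tau$. In the good case $\hat\chi_e=\langle h(p_e)\nabla_ef_\tau\rangle_e/\hat\kappa_e$. By (6.6), $|\hat\chi_e|\le C\|f\|_\infty$ in both cases.

If $r_e(\tau)>0$, then $\hat\chi_e(\tau)$ converges in probability to a deterministic limit. If $r_e(\tau)=0$, then $v_e(\tau)=0$. So (6.3), dominated convergence and (6.9) give $\|\int_0^tv_e\hat\chi_e\|_2\to0$.

Apply this to $f=\bar\alpha_{e'}(t)$ for each edge $e'$. By Fatou's lemma, the bounded function $\zeta(t)=\limsup_N\sum_e\mathbb E\theta_e(t)^2$ satisfies $\zeta(t)\le C\int_0^t\zeta$. Hence $\zeta=0$.

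**Step 5: times with $r_e(t)>0$.** We have $\varepsilon^{-2}\Gamma_e\le(\theta_e^2+v_e^2)/r_e$, which is uniformly integrable. Thus
$$\varepsilon^{-2}\,\mathbb E[\Gamma_e\mathbf 1_{\rm bad}]\to0.\tag{6.10}$$
In the good case,
$$\varepsilon^{-2}\langle G\rangle_e=(v_e-\theta_e)^2\,\frac{\langle L''(\tilde a)h^2\rangle_e}{2\hat\kappa_e^2}.$$
Here $\tilde a-\bar\alpha_e\to0$ in probability, uniformly over the vehicles, and $L''(\bar\alpha_e)h(p_e)\le1$. So the fraction converges in probability to a limit at most $1/(2\kappa_e^M)$. By (6.7) and uniform integrability,
$$\limsup_N\varepsilon^{-2}\,\mathbb E\langle G\rangle_e\le\mathcal I_e(t)/(2\kappa^M_e(t)).\tag{6.11}$$

**Step 6: times with $r_e(t)=0$.** Here $\alpha_e=0$, so $\langle G\rangle_e\le C_0\hat r_e$. Take $f=\bar\alpha_e(t)/C_0$ with values in $[0,1]$, and define $F$ by (3.4), now with $u$ large. Then $0\le F\le u$. Since $\langle f,m_t\rangle=0$, the Lipschitz function $F_0$ vanishes $m^0$-almost everywhere. Using (2.1) and counting the fictitious vehicles, we get
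$$\mathbb E\langle F_0,m^N_0\rangle\le C_0u\eta\varepsilon^2+o(\varepsilon^2).$$
Dynkin's formula gives
$$u\,\mathbb E\langle f,m^N_t\rangle=\mathbb E\langle F_0,m_0^N\rangle+\mathbb E\int_0^t\sum_{e'}\big\langle\alpha_{e'}\nabla_{e'}F-\bar\alpha_{e'}(\exp(\nabla_{e'}F)-1)\big\rangle_{e'}\,d\tau .$$
For all real $x$, $\alpha x-\bar\alpha(\exp x-1)\le(\alpha-\bar\alpha)^2/\bar\alpha$. By (6.5) and (6.6), each summand is therefore at most $C\Gamma_{e'}+ua_{e'}\mathbf 1_{\rm bad}$, with $C$ independent of $u$.

The term $a_{e'}\mathbf 1_{\rm bad}$ vanishes when $r_{e'}=0$. By (6.6), (6.8) and (6.10), its expected time integral is $o(\varepsilon^2)$. Hence
$$\limsup_N\varepsilon^{-2}\,\mathbb E\hat r_e(t)\le C_0\eta+C/u .$$
Letting $u\to\infty$ gives $\limsup_N\varepsilon^{-2}\,\mathbb E\langle G\rangle_e\le C_0\eta$.

**Step 7: conclusion.** Apply Lemma 3.1 to the real vehicles. Removing the fictitious ones can only decrease $\mathcal K_N$. By (6.4), $|z_t-By_t|\le C_0\eta+o(1)$, and $y_t$ has density $\mathcal A\rho_t$.

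The bounds (6.7) and (6.8) allow us to integrate Steps 5 and 6 in time by Fatou's lemma. This proves the proposition with $\kappa^M$ in place of $\kappa^-$. Finally, $\kappa_e^M\uparrow\kappa^-_e$ as $M\to\infty$, and $\mathcal I_e/\kappa_e^M\le\mathcal I_e/\kappa^1_e\le C$. Dominated convergence finishes the proof. ∎

## 7. Proof of Theorem 1

Fix $\eta>0$ and a bump $\beta$ on $\mathbb R^{\mathcal E}$ with $|By|_\infty\le\eta$ on its support. The choice $\rho_t=\beta$, $J=\tilde J=0$ is a profile of finite cost. Proposition 6.1, (5.5) and Lemma 4.1(b) therefore prove (a).

Now assume (N). Convolution decreases Fisher information, and $r_e\le C\kappa^-_e$. So whenever $\rho_t$ is a mixture of translates of $\beta$ and $J_e(t)=0$,
$$\mathcal I_e(t)/(2\kappa^-_e(t))\le C_\eta r_e(t).\tag{7.1}$$

Almost every $t_0\in(0,T)$ has the following properties:

- Lemma 4.2 applies at $t_0$, and $t_0$ is a Lebesgue point of $\Lambda^-$.
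- $t_0$ is not an atom of $\lambda$, so $r$ is continuous and $\kappa^-$ is lower semicontinuous at $t_0$.
- $\lambda(O)/|O|\to\ell(t_0)$ as open intervals $O$ centered at $t_0$ shrink.

For such $t_0$, take $(\rho^0,J^0)$ from Lemma 4.2. Let $Y$ have density $\rho^0$ on $\mathbb R^{\mathcal E_0}\subset\mathbb R^{\mathcal E}$. For a small interval $O$ and $\chi\in C_c^\infty(O;[0,1])$, define on $O$
$$\rho_t=\mathbb E\beta(\cdot-\chi(t)Y),\qquad\tilde J_t=\chi'(t)\,\mathbb E[Y\beta(\cdot-\chi(t)Y)],$$
$$J_t=\mathbf 1_{\{\chi(t)=1\}}\,\mathbb E\Big[\frac{J^0}{\rho^0}(Y)\,\beta(\cdot-Y)\Big].$$

Condition (P1) holds because $r_e$ is bounded below on $O$ for $e\in\mathcal E_0$, and the other components of $J$ and $\tilde J$ vanish.

We check (P2). For $i\in S(t_0)$ we have $(BY)_i\ge0$. For $i\notin S(t_0)$, the slack $D_i-q_i$ is bounded below on $O$. If $i$ meets no edge of $\mathcal E_0$, then $(BY)_i=0$. If $i$ meets some $e\in\mathcal E_0$, then $q_i(t_0)>0$, so $q_i$ is bounded below on $O$. Indeed, for the tail of $e$ this follows from $r_e\le Cq_i$, and for the head it follows from $q_i'\ge r_e-Cq_i$ just before $t_0$.

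We now bound the cost on $O$. On $\{\chi=1\}$ and for $e\in\mathcal E_0$, Cauchy–Schwarz gives
$$\mathcal I_e(t)\le\int\frac{(J^0_e+\frac12r_e(t)\partial_e\rho^0)^2}{\rho^0}.$$
For $e\notin\mathcal E_0$, use (7.1) and the fact that $r_e(t)\to0$ as $t\to t_0$. By the choice of $\chi$, the set $O\cap\{\chi<1\}$ can be made arbitrarily small for both $dt$ and $|\lambda|$. Therefore, by (4.1), every sufficiently small $O$ contributes to $\mathcal C$ at most
$$\int_O\Lambda^-dt+2\eta|O|+\eta|\lambda|(O).$$

By Vitali's covering theorem, finitely many disjoint such intervals cover $[0,T]$ up to a set of arbitrarily small Lebesgue measure. On the remainder, take $\rho_t=\beta$ and $J=\tilde J=0$, and use (7.1). The result is an $\eta$-profile with
$$\mathcal C\le\int_0^T\Lambda^-dt+\eta\big(2T+|\lambda|([0,T])+1\big).$$
Apply Proposition 6.1 and let $\eta\to0$. With Lemma 4.1(b), this proves (b). Part (c) follows because (T) gives $\Lambda^+=\Lambda^-$. ∎

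## 8. One constraint

**Proof of Theorem 2.** Since $S(t)\subset\{1\}$, condition (N) holds. Part (a) follows from Theorem 1(c) and Lemma 4.1(a).

For (b), the inequalities in (5.5) are equalities for every subsequential limit $\pi$. So $\pi_t$ yields a minimizer of the ergodic problem for almost every $t$. Lemma 4.1(a) identifies its $z_1$-marginal.

For (c), define
$$\Psi(t,x)=\sum_{j\ne1}\Big[\int H'(\psi_j-\psi_1-x)\,dm_j(t)-\int H'(\psi_1+x-\psi_j)\,dm_1(t)\Big].$$
This function is locally Lipschitz in $(t,x)$ and nonincreasing in $x$. The left and right derivatives of $q_1$ at $t$ are $\Psi(t,\lambda_1([t,T]))$ and $\Psi(t,\lambda_1((t,T]))$. The first is at most the second. At a time $t\in(0,T)$ with $q_1(t)=D_1(t)$, the constraint forces both to equal $D_1'(t)$.

Let $t_0$ be such a contact time with $\sigma(t_0)>0$. Since $H'\le CH''_-$, we have $\partial_x\Psi\le-1/C$ almost everywhere near $(t_0,\lambda_1([t_0,T]))$. Hence $t_0$ is not an atom of $\lambda_1$. For contact times $t\le t'$ near $t_0$, the identities
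$$\Psi(t,\lambda_1([t,T]))=D_1'(t),\qquad\Psi(t',\lambda_1((t',T]))=D_1'(t')$$
then give $\lambda_1([t,t'])\le C(t'-t)$.

As $\lambda_1$ is carried by the closed contact set, it has a bounded density near $t_0$, and it vanishes near every other time outside that set. Thus $\int_{(0,T)}\sigma\,d\lambda_1=\int\sigma\ell\,dt$, and Theorem 1(b) applies. ∎

**Example.** Take three modes $0,1,2$ (waiting, charging, finished), with $b=0$ and $L(a)=a^2/2$. All vehicles start in mode 0. Let $D_0=D_2=2$, and let $D_1=D$ be a constant.

Fix a smooth nondecreasing $\chi$ with $\chi(0)=0$, $\chi>0$ on $(0,T]$, and $\chi=1$ on $[T/2,T]$. Put $q_1=D\chi$, and solve
$$q_0'=-q_0-2(q_1'+q_1),\qquad q_0(0)=1 .$$
For small $D$ we have $q_0>0$. Set $p=(q_1'+q_1)/q_0$ and $(\varphi_0,\varphi_1,\varphi_2)=(1+p,1,0)$. Choose a smooth nonzero $\ell\ge0$ supported in $[T/2,T]$, and define
$$g=\varphi(T),\qquad c_i=-\varphi_i'+\sum_{j\ne i}H(\varphi_i-\varphi_j)-\ell\,\mathbf 1_{\{i=1\}} .$$
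Then the standing assumptions, (O1)–(O3) and (T) hold, with $\lambda_1=\ell\,dt$. On $[T/2,T]$ we have $\sigma=2D$ and $\kappa=q_0+D$. Therefore
$$\lim_{N\to\infty}N^{2/3}(V_N-V)=\mathfrak a\int_{T/2}^T\Big(\frac{2D^2\ell(t)^2}{q_0(t)+D}\Big)^{1/3}dt>0 .$$
The exponent $2/3$ is thus sharp even for smooth data and a constant cap.
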